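\documentclass[a4paper,12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dir}{\mathfrak{d}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\tr}{tr}

\title{The Thin-Film Limit of the Euler Equations for a Soap Bubble in Air}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a closed liquid film of thickness $\eps$ between two gases whose densities are of order $\eps$. All three fluids are ideal, incompressible, and in potential motion, and both faces of the film carry surface tension. We prove that the three-layer Euler equations have a smooth solution on a time interval independent of $\eps$, and that it converges at rate $\eps$ to a vortex sheet with mass, the classical model of a soap bubble in air. The result holds as long as the limit stays smooth and embedded. It requires no smallness, symmetry, or analyticity, and no sign condition on the acceleration of the film. We also prove local existence for the limit equation.
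\end{abstract}
\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{sec:intro}

A thin liquid film is commonly modelled as a single surface which carries mass and twice the surface tension of the liquid. This reduction goes back to Boussinesq~\cite{Bou69} and Taylor~\cite{Tay59}. It underlies the nonlinear theory of annular jets and liquid sheets~\cite{LW86,MS99} and the computation of the frequencies of soap bubbles~\cite{Gri12}. The surrounding gas is an essential part of the model: It makes a moving sheet flap~\cite{Squ53}, and a bubble of radius $1\,$cm and thickness $1\,\mu$m encloses about four times its own mass of air. The resulting \emph{film equation} is a degenerate hyperbolic mean curvature flow, coupled to two potential flows which slip along the surface.

The reduced models and the fluid equations have mostly been analysed separately. For a gas without inertia, Notz~\cite{Not13} proved local existence for the reduced model. Shao~\cite{Sha20} studied its long-time behavior near the sphere and asked whether equations of this type are suitable for soap bubbles at all. Interfaces with mass between two fluids are treated in~\cite{LA17}, in two dimensions and with bending stiffness. For the Euler equations, a single interface with surface tension is locally well-posed~\cite{AM07,CCS08,SZ11}, but these estimates do not cover two interfaces at a vanishing distance. Thin-layer limits have been justified for layers along rigid walls~\cite{AL08,Lan13} and, recently, for layers of vorticity around analytic vortex sheets in a homogeneous fluid~\cite{EFM26}. We are not aware of a rigorous derivation of the law of motion of a free film in air.

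This paper makes two contributions. The main one is to derive the film equation from the three-dimensional Euler equations, on the whole interval on which the limit is smooth and embedded. The inertia of the film, the inertia of both gases, surface tension, and gravity all survive in the limit. For ideal fluids in potential motion, this answers the question of~\cite{Sha20} and identifies the terms which the gas adds to the model. The second contribution is local existence for the film equation with arbitrary smooth data.

Two instabilities have to be controlled without any help from viscosity. An accelerated film has the Rayleigh--Taylor unstable sign on one of its faces, and the corresponding coefficient in the linearized energy is of size $1/\eps$. In addition, the slip of the gas drives the Kelvin--Helmholtz instability on both faces. We use that the norm defined by the kinetic energy of the film controls the relative change of thickness in $H^{-1}$ and the displacement of each face in $H^{-1/2}$, uniformly in $\eps$. Together with surface tension, the first bound absorbs the Rayleigh--Taylor term and the second one absorbs all terms due to the gas.

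\bigskip

{\bf Outline.}
Section~\ref{sec:result} introduces both systems and states the convergence result (Theorem~\ref{thm:main}). Section~\ref{sec:prelim} provides a quantitative Nash--Moser lemma, the linearization of potential flows, and an estimate for linear evolution problems. Section~\ref{sec:film} applies these tools to the film equation (Theorem~\ref{thm:film}), where no small parameter is present. In Section~\ref{sec:proof}, we construct an expansion to all orders and run the same argument for the Euler equations, keeping track of $\eps$.

\bigskip

{\bf General notation.}
Let $M$ be a closed, connected, oriented surface with an area form $\mu$, and fix a metric on $M$ with this area form. We write $|\cdot|_s$ for the norm of $H^s(M)$, and a subscript $*$ marks spaces of functions with zero $\mu$-mean. The $C^k$ norm in space and time is $\|\cdot\|_k$. For an embedding $Y\colon M\to\R^3$, let $N$ be the outer unit normal, $H=\Div N$ the mean curvature, $J\mu$ the induced area form, $\nu=JN$, and $\Vol[Y]$ the enclosed volume. Smooth means $C^\infty$. A smooth function is \emph{flat} if it vanishes to infinite order at $t=0$. A family of functions is $O(\eps^\infty)$ if each of its $C^k$ norms is $O(\eps^n)$ for every $n$. A constant is \emph{moderate} if, for small $\eps$, it is bounded by some power of $1/\eps$.

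%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Main Result}\label{sec:result}

\subsection{Euler equations}
Let $S_-(t)$ and $S_+(t)$ be embedded copies of $M$, with $S_-$ inside $S_+$, and let $V_\pm$ be their normal velocities. The liquid has density $1$ and fills the shell $D_0$ between them. The inner region $D_-$ and the outer region $D_+$ contain gases of densities $\eps\varrho_\pm$, where $\varrho_\pm\ge0$ are fixed. We choose the unit of time so that the coefficient of surface tension is $\eps$. The velocity potentials are smooth up to the boundary and satisfy
\begin{subequations}\label{eq:euler}
\begin{align}
 \Delta\phi_j&=0\quad\text{in } D_j(t),\ j\in\{-,0,+\},\qquad \phi_+\to0\quad\text{as }|x|\to\infty,\\
 \partial_N\phi_0&=\partial_N\phi_\pm=V_\pm\quad\text{on } S_\pm(t).
\end{align}
In particular, both enclosed volumes are constant. With the gravitational constant $g\in\R$, put
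\[
 B(\phi):=\partial_t\phi+\tfrac12|\nabla\phi|^2+gx_3 .
\]
By Bernoulli's law, the pressures are $-B(\phi_0)$ and $-\eps\varrho_\pm B(\phi_\pm)$, up to functions of time. The Laplace--Young conditions therefore say that
\begin{equation}\label{eq:jump}
 F_\pm:=H\pm\big(\eps^{-1}B(\phi_0)-\varrho_\pm B(\phi_\pm)\big)\quad\text{is constant on } S_\pm(t)\text{ for each } t.
\end{equation}
\end{subequations}
The initial data for~\eqref{eq:euler} are $S_\pm(0)$ and $V_\pm(0)$.

\subsection{Film equation}
Let $X(t)\colon M\to\R^3$ be a family of embeddings with constant enclosed volume. We regard $M$ as the set of liquid particles and $\mu$ as their mass, so that $1/J$ is the mass per unit area. Let $\phi_-[X]$ and $\phi_+[X]$ be harmonic inside and outside the surface, with normal derivative $\partial_tX\cdot N$. We normalize them by $\int_M\phi_-\circ X\dd\mu=0$ and by $\phi_+\to0$ at infinity, and we set $b_\pm[X]:=B(\phi_\pm[X])\circ X$. The film equation reads
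\begin{equation}\label{eq:film}
 \EE(X,P):=\partial_t^2X+ge_3-\lambda\nu=0,\qquad
 \lambda:=P-2H-\varrho_-b_-[X]+\varrho_+b_+[X].
\end{equation}
Here, $P=P(t)$ is the Lagrange multiplier of the constraint $\Vol[X(t)]=\Vol[X(0)]$.

\subsection{Main theorem}
Given a solution of~\eqref{eq:film}, we spread the mass $\eps\mu$ along the outer normals of the initial surface. More precisely, for small $|\zeta|$, there is a unique smooth function $\rho(y,\zeta)$ with $\rho(y,0)=0$ such that
\[
 \Theta(y,\zeta):=X(0,y)+\rho(y,\zeta)N(0,y)
\]
pulls the volume form back to $\dd\mu\dd\zeta$. Let $u_0$ be any smooth divergence-free field near $X(0,M)$ with $u_0\circ X(0)=\partial_tX(0)$. Such fields exist: In the coordinates $\Theta$, extend the tangential components freely and integrate in $\zeta$ to obtain the third one. We prescribe
\begin{equation}\label{eq:data}
 S_-(0)=\Theta(M,0),\qquad S_+(0)=\Theta(M,\eps),\qquad V_\pm(0)=u_0\cdot N .
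\end{equation}

\begin{theorem}\label{thm:main}
Let $(X,P)$ be a smooth embedded solution of~\eqref{eq:film} on $[0,T]$. Suppose that its initial tangential velocity has a potential, i.e., $\partial_tX(0)\cdot\mathrm{d}X(0)=\mathrm{d}\psi_0$ for a function $\psi_0$ on $M$. Then, for all sufficiently small $\eps>0$, problem~\eqref{eq:euler},~\eqref{eq:data} has a unique smooth solution on $[0,T]$. Its faces are normal graphs,
\[
 S_\pm(t)=(X+\eps h^\eps_\pm N)(t,M),
\]
where $h_\pm^\eps$ are bounded in every $C^k$, uniformly in $\eps$. With $X_z:=X+\eps\big((1-z)h^\eps_-+zh^\eps_+\big)N$, it holds for all $k$ and all $z\in[0,1]$ that
\begin{align}
 \|h_+^\eps-h_-^\eps-1/J\|_k+\|\nabla\phi_0\circ X_z-\partial_tX\|_k&\le C_k\eps,\label{eq:rate1}\\
 \|\nabla\phi_-\circ X_0-\nabla\phi_-[X]\circ X\|_k+\|\nabla\phi_+\circ X_1-\nabla\phi_+[X]\circ X\|_k&\le C_k\eps.\label{eq:rate2}
\end{align}
\end{theorem}

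\begin{remark}
The condition on the tangential velocity reflects the potential motion of the liquid. It holds for every film that starts from rest. The initial shape is arbitrary, and so is the initial thickness profile, which is set by $\mu$. Theorem~\ref{thm:film} below provides the solution $X$ for all such data. The proof of Theorem~\ref{thm:main} also yields an expansion to all orders in $\eps$. Vorticity, viscosity, and surfactants are not covered.
\end{remark}

\begin{remark}
For $g=0$, the unit sphere with constant $J$ is at rest. The linearization of~\eqref{eq:film} gives the spherical harmonics of degree $l\ge2$ the frequencies
\[
 \omega^2=\frac{2(l-1)(l+2)}{1/J+\varrho_-/l+\varrho_+/(l+1)} .
\]
This is Lamb's formula with the mass of the film added; cf.~\cite{Gri12}. For $\varrho_\pm=g=0$, equation~\eqref{eq:film} is the model of~\cite{Not13} with the gas law replaced by a volume constraint.
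\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{sec:prelim}

The results of this section are applied first to~\eqref{eq:film} and then to~\eqref{eq:euler}. For the second application, we have to know how their constants depend on the data.

\subsection{Tame maps}
A map $F$ between spaces of smooth functions is \emph{tame} at $\bar u$, with loss $d$ and constants $L_k\ge1$, if it is smooth for $\|u-\bar u\|_d<1/L_0$ and satisfies there
\[
 \|F^{(i)}(u)[v_1,\dots,v_i]\|_k\le L_k\Big((1+\|u-\bar u\|_{k+d})\prod_j\|v_j\|_d+\sum_j\|v_j\|_{k+d}\prod_{l\ne j}\|v_l\|_d\Big)
\]
for $i=0,1,2$ and all $k$. Nonlinear differential operators are tame, and so are products and compositions of tame maps~\cite{Ham82}. These operations preserve moderate constants. The loss $d$ will be enlarged finitely many times, and it never depends on $\eps$.

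Let $\CC$ be the space of flat functions $[0,T]\times M\to\R^n$, or its subspace of functions with zero mean at each time. The use of Nash--Moser iteration with polynomially large constants and a very accurate first approximation is due to Texier and Zumbrun~\cite{TZ11}. We need the following version.

\begin{lemma}\label{lem:NM}
For every $d$, there are $k_*$ and $\delta_*>0$ with the following property. Let $F$ map a neighborhood of $0$ in $\CC$ to $\CC$ and be tame at $0$. For $\|u\|_d<1/L_0$, let $F'(u)$ have a right inverse $\Psi(u)$ with
\begin{equation}\label{eq:inverse}
 \|\Psi(u)f\|_k\le L_k\big(\|f\|_{k+d}+\|u\|_{k+d}\|f\|_d\big)\quad\text{for all }k.
\end{equation}
If $L\ge\max_{k\le k_*}L_k$ and $\|F(0)\|_{k_*}\le\delta_*L^{-k_*}$, then $F$ has a zero $u\in\CC$ with $\|u\|_d\le1/L$. The number $\delta_*$ can be kept fixed as $T\to0$.
\end{lemma}

\begin{proof}
The space $\CC$ has smoothing operators $S_\theta$, $\theta>1$, with
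\[
 \|S_\theta u\|_k\le C_{j,k}\theta^{k-j}\|u\|_j,\qquad \|u-S_\theta u\|_j\le C_{j,k}\theta^{j-k}\|u\|_k\qquad(j\le k).
\]
To construct them, extend $u$ by zero to $t<0$ and convolve in time with a rescaled Schwartz function which is supported in $[0,\infty)$, has integral one, and has vanishing higher moments. Then smooth on $M$ and, if necessary, subtract the mean. The constants do not depend on $T$.

For such a scale of norms, the theorem of~\cite{SR89} states the following. Suppose that, for $\|u\|_{3p}<1$ and $k\ge p$,
\begin{gather*}
 \|F(u)\|_k\le C_k(1+\|u\|_{k+p}),\qquad \|\Psi(u)f\|_k\le C_k(\|f\|_{k+p}+\|u\|_{k+p}\|f\|_{2p}),\\
 \|F'(u)v\|_{2p}\le C_1\|v\|_{3p},\qquad \|F''(u)[v,w]\|_{2p}\le C_2\|v\|_{3p}\|w\|_{3p}.
\end{gather*}
If $\|F(0)\|_{2p}$ is small in terms of the smoothing constants and the $C_k$ with $k\le k_*:=16p^2+43p+24$, then $F$ has a smooth zero with $\|u\|_{3p}\le1$.

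We apply this with $p=d+1$ and the norms $L^k\|\cdot\|_k$. They admit smoothing operators with constants independent of $L$, namely $S_{\theta/L}$ for $\theta>L$ and $0$ for $\theta\le L$. The additional derivative absorbs the factor $L_k\le L$. Hence, the hypotheses hold with $C_k\le4$ for $k\le k_*$. For the first one, we use $L^k\|F(0)\|_k\le1$ and $\|F(u)-F(0)\|_k\le3L_k\|u\|_{k+d}$.
\end{proof}

\subsection{Potential flows}\label{subsec:potential}
We pull all potentials back to a fixed domain $D$, which is $M\times[0,1]$ or the interior or exterior of a fixed copy of $M$ in $\R^3$. This leads to problems of the form
\begin{equation}\label{eq:neumann}
 \dir(\phi,\chi):=\int_DA\nabla\phi\cdot\nabla\chi=\int_{\partial D}f\chi\dd\mu+\int_DG\cdot\nabla\chi\quad\text{for all test functions }\chi .
\end{equation}
The data depend smoothly on $(t,x)$, the matrix $A$ is symmetric and positive definite, and $f$ has zero mean on each boundary component. In the exterior case, $A=I$ and $G=0$ outside a fixed ball, $\phi$ decays at infinity, and $C^k$ norms are taken over that ball. Otherwise, $\phi$ has zero mean on $\partial D$.

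\begin{lemma}\label{lem:elliptic}
The map $(A,f,G)\mapsto\phi$ is tame at every $(\bar A,\bar f,\bar G)$, with a fixed loss. Each constant $L_k$ is bounded by a polynomial in $\|\bar A^{-1}\|_0$ and finitely many norms of $(\bar A,\bar f,\bar G)$.
\end{lemma}

\begin{proof}
At each time, the Lax--Milgram lemma bounds $\nabla\phi$ in $L^2$ by $C\|A^{-1}\|_0(\|f\|_0+\|G\|_0)$. Derivatives of $\phi$ in time and along fields tangent to $\partial D$ solve problems of the same form, whose data contain derivatives of $A$ times lower derivatives of $\phi$. Normal derivatives are read off from the equation. By induction, derivatives of $\nabla\phi$ of order $k$ are bounded in $L^2$ by a polynomial in $\|A^{-1}\|_0$ times a sum of products
\[
 \|A\|_{j_1}\cdots\|A\|_{j_n}(\|f\|_i+\|G\|_i),\qquad j_1+\dots+j_n+i\le k .
\]
Sobolev embedding and interpolation give the tame bound for $\phi$. Its derivatives with respect to the data again solve~\eqref{eq:neumann}, with sources such as $-\delta A\,\nabla\phi$, and the same bound applies to them.
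\end{proof}

Let $\bar X$ be a smooth family of embeddings. Take a compactly supported isotopy of $\R^3$ which carries $\bar X(0)$ to $\bar X(t)$, and add to it a fixed linear extension of $Y-\bar X$. For $Y$ near $\bar X$, this maps the two sides of $\bar X(0,M)$ onto those of $Y(t,M)$. By Lemma~\ref{lem:elliptic}, the traces of $\phi_\pm[Y]$ and of its derivatives are tame functions of $Y$. In particular, so are $b_\pm[Y]$. If $\Vol[Y]$ is not constant, we define $\phi_\pm[Y]$ by first subtracting the mean from the flux density $\partial_tY\cdot\nu$.

Next, we linearize Bernoulli's law. Let $D(t)$ be any of the three regions, with outer normal $n$ and potential $\phi$. Let $Y$ parametrize its boundary over one or two copies of $M$. The \emph{slip} is the tangent field $U$ defined by
\[
 \nabla\phi\circ Y=\partial_tY+\mathrm{d}Y(U),\qquad\text{and we set}\qquad K\xi:=\Div_\mu(\xi U).
\]
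For $f$ with zero mean on each copy, let $\varphi_f$ be harmonic with $J\,\partial_n\varphi_f\circ Y=f$, and put
\[
 \NN(f,f'):=\int_{D(t)}\nabla\varphi_f\cdot\nabla\varphi_{f'}\dd x=\int(\varphi_f\circ Y)\,f'\dd\mu .
\]
This form is symmetric, nonnegative, and bounded on $H_*^{-1/2}$. The next lemma is the classical linearization of free-surface flow~\cite{BHL93,Lan05}, written in terms of flux densities.

\begin{lemma}\label{lem:bernoulli}
Let $w=\delta Y$ be a variation which keeps the enclosed volumes fixed, and let $\xi:=Jw\cdot n$. For all time-independent $\chi$ with zero mean on each copy of $M$, it holds that
\begin{equation}\label{eq:bernoulli}
 \int\chi\,\delta\big(B(\phi)\circ Y\big)\dd\mu=\frac{\mathrm d}{\mathrm dt}\NN(\dot\xi+K\xi,\chi)-\NN(\dot\xi+K\xi,K\chi)+\int\chi\,w\cdot\nabla B(\phi)\circ Y\dd\mu .
\end{equation}
\end{lemma}

\begin{proof}
Let $\phi'$ be the variation of $\phi$ at a fixed point of space. For $v\in C_c^\infty(\R^3)$, we have $\frac{\mathrm d}{\mathrm dt}\int_{D(t)}v=\int_{D(t)}\nabla\phi\cdot\nabla v$. The variation of this identity is
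\[
 \frac{\mathrm d}{\mathrm dt}\int\xi\,v\circ Y\dd\mu=\int_{D(t)}\nabla\phi'\cdot\nabla v\dd x+\int\xi\,(\nabla\phi\cdot\nabla v)\circ Y\dd\mu .
\]
Since $(\nabla\phi\cdot\nabla v)\circ Y=(\partial_t+U\cdot\nabla)(v\circ Y)$, it follows that $\int\nabla\phi'\cdot\nabla v=\int(\dot\xi+K\xi)\,v\circ Y\dd\mu$. Thus, $\phi'=\varphi_{\dot\xi+K\xi}$ up to a function of time. Moreover,
\[
 \delta\big(B(\phi)\circ Y\big)=(\partial_t+U\cdot\nabla)(\phi'\circ Y)+w\cdot\nabla B(\phi)\circ Y .
\]
We multiply by $\chi$ and integrate by parts on $M$.
\end{proof}

\subsection{A linear evolution problem}
Let $Z_1,Z_2,Z_3$ be the Hamiltonian vector fields, with respect to $\mu$, of the three coordinates of some embedding of $M$. They span each tangent plane, and their flows preserve $\mu$. They act on functions and tensor fields as Lie derivatives. We put $Z_0=\partial_t$ and write $Z^\alpha$ for a product of $|\alpha|$ of these four fields. For a time-dependent bilinear form $b$, let $Z_0b=\partial_tb$ and
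\[
 (Z_ib)(\xi,\chi):=-b(Z_i\xi,\chi)-b(\xi,Z_i\chi),\qquad i=1,2,3 .
\]
This is the derivative of $b$ under transport by the flow of $Z_i$. We call $b$ \emph{regular} if its transport by any finite composition of these flows depends smoothly, in operator norm, on $t$ and on the flow parameters.

The local forms below are regular because their coefficients are smooth. To treat $\NN$, extend $Z_1,Z_2,Z_3$ to the fixed domain $D$, independently of the last variable if $D=M\times[0,1]$ and with compact support otherwise. Then, $\NN=\tr\dir^{-1}\tr^*$, and the trace commutes with the flows. Hence, $\NN$ is regular on $H_*^{-1/2}$, and $Z^\alpha\NN$ is a sum of terms
\begin{equation}\label{eq:ZN}
 \pm\tr\dir^{-1}(Z^{\alpha_1}\dir)\,\dir^{-1}\cdots(Z^{\alpha_n}\dir)\,\dir^{-1}\tr^*,\qquad|\alpha_1|+\dots+|\alpha_n|=|\alpha| .
\end{equation}
In particular, $|Z_i\dir|\le C\dir$ implies $|Z_i\NN|\le C\NN$ in the sense of quadratic forms.

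Let $\VV\subset\HH$ be one of the pairs
\[
 \text{(I)}\quad H^1_*\times L^2(TM)\subset L^2_*\times L^2(TM),\qquad\qquad\text{(II)}\quad (H^1_*)^2\subset(H^{-1/2}_*)^2,
\]
with Hilbert norms equivalent to the usual ones. We consider
\begin{equation}\label{eq:linear}
 \frac{\mathrm d}{\mathrm dt}\big[m(\dot\xi,\chi)+c(\xi,\chi)\big]-c(\chi,\dot\xi)+a(\xi,\chi)+\ell\big((\xi,\dot\xi),\chi\big)=\int_Mf\cdot\chi\dd\mu\quad\text{for all }\chi\in\VV .
\end{equation}
Here, $m,c,a,\ell$ are regular forms on $\HH\times\HH$, $\VV\times\HH$, $\VV\times\VV$, and $(\VV\times\HH)\times\HH$, and $m$ and $a$ are symmetric. Let $\kappa_j$ be the maximum over $[0,T]$ of the norms of their derivatives $Z^\alpha$ with $|\alpha|\le j$. We assume that
\begin{equation}\label{eq:hyp}
\begin{gathered}
 m(\xi,\xi)\ge C_0^{-1}|\xi|_\HH^2,\qquad a(\xi,\xi)\ge C_0^{-1}|\xi|_\VV^2-C_0|\xi|_\HH^2,\qquad\kappa_1\le C_0,\\
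 |\xi|_{-1}\le C_0|\xi|_\HH,\qquad|\xi|_0+|\xi|_\HH\le C_0|\xi|_\VV .
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:linear}
Under~\eqref{eq:hyp}, the following statements {\rm(i)--(iii)} hold.
\begin{enumerate}[label={\rm(\roman*)}]
\item For smooth $f$ on $M$, the solution of $m|_{t=0}(\xi,\chi)=\int f\cdot\chi\dd\mu$ is smooth. Its $C^k$ norm is at most $\|f\|_{k+4}$ times a polynomial in $C_0$ and $\kappa_{k+3}$.
\item For flat $f$, problem~\eqref{eq:linear} has a flat solution. For $k\ge2$, it satisfies
\begin{equation}\label{eq:tame}
 \|\xi\|_{k-2}\le C\big(\|f\|_{k+1}+\Lambda^k\|f\|_1\big),\qquad\Lambda:=1+\max_{1\le j\le k}\kappa_{j+1}^{1/j},
\end{equation}
where $C$ depends only on $k$, $C_0$, and an upper bound for $T$.
\item For smooth $f$ and smooth Cauchy data in $\VV$, there is exactly one smooth solution.
\end{enumerate}
\end{lemma}

\begin{proof}
The inverse of $m$ is regular, and its derivatives are given by products as in~\eqref{eq:ZN}. This bounds $Z^\alpha\xi$ in $\HH\subset H^{-1}$ for all spatial derivatives with $|\alpha|\le k+3$, which proves (i).

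For the energy estimate, we allow a right-hand side $f+f_1$, where $f$ has values in $\HH'$, $f_1$ has values in $\VV'$, and $f_1(0)=0$. Let $\xi$ have zero Cauchy data, and put $[\xi]^2:=|\xi|_\VV^2+|\dot\xi|_\HH^2$. Carry out the time derivative in~\eqref{eq:linear} and take $\chi=\dot\xi$. The two terms $c(\dot\xi,\dot\xi)$ cancel, so that
\[
 \frac{\mathrm d}{\mathrm dt}\big(m(\dot\xi,\dot\xi)+a(\xi,\xi)+C_0|\xi|_\HH^2\big)\le C[\xi]^2+2\langle f+f_1,\dot\xi\rangle .
\]
We integrate the term with $f_1$ by parts in time. Gronwall's lemma then gives
\begin{equation}\label{eq:energy}
 [\xi(t)]^2\le C\int_0^t\big(|f|_{\HH'}^2+|\dot f_1|_{\VV'}^2\big)\dd s .
\end{equation}
In particular, solutions are unique.

Now let $f$ and $\xi$ be flat, and let $|\alpha|=k$. Then, $Z^\alpha\xi$ solves~\eqref{eq:linear} with right-hand side $Z^\alpha f$ plus commutators. In each commutator, $j\ge1$ fields act on a form and $k-j$ fields act on $\xi$. Those which come from $a$ and from $c(\chi,\dot\xi)$ are placed in $f_1$, and all others are placed in $f$. With $n_i:=\sum_{|\beta|\le i}[Z^\beta\xi]$, the norm which~\eqref{eq:energy} requires is, in both cases, at most $C(\kappa_jn_{k-j+1}+\kappa_{j+1}n_{k-j})$. The term $\kappa_1n_k$ is removed by Gronwall's lemma, and we obtain
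\[
 \sup_tn_k\le C\Big(\|f\|_{k+1}+\sum_{j=1}^k\kappa_{j+1}\sup_tn_{k-j}\Big).
\]
By induction, $\sup_tn_k\le C\sum_{i\le k}\Lambda^{k-i}\|f\|_{i+1}$. Interpolation and Sobolev embedding yield~\eqref{eq:tame}. Their constants are uniform for small $T$, since flat functions extend by zero to $t<0$.

For existence in (ii), we use Galerkin's method. Estimate~\eqref{eq:energy} and its time-differentiated versions hold for the approximations. Thus, every smooth $\VV'$-valued right-hand side which is flat at $t=0$ gives a smooth $\VV$-valued solution, with bounds that lose one time derivative. The transport of this solution by the flows of $Z_1,Z_2,Z_3$ solves the transported problem, whose forms and data depend smoothly on the flow parameters. Taking difference quotients in these parameters, we find that all $Z^\alpha\xi$ have values in $\VV$. Hence, $\xi$ is smooth.

For (iii), the equation and (i) determine all derivatives $\partial_t^j\xi(0)$. We subtract a smooth function with this Taylor series, given by Borel's lemma, and apply (ii).
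\end{proof}

Suppose that the forms depend on a function $u$ with $\|u\|_d\le1$, and that
\begin{equation}\label{eq:kappa}
 \kappa_{j+1}\le L_j(1+\|u\|_{j+d})\quad\text{for all }j\ge1 .
\end{equation}
By interpolation, $\Lambda^k\le C\max_{j\le k}L_j^k\,(1+\|u\|_{k+d})$. Hence,~\eqref{eq:tame} is an estimate of the form~\eqref{eq:inverse}. Its constants are moderate if the $L_j$ are moderate and $C_0$ is independent of $\eps$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Existence for the film equation}\label{sec:film}

In this section, we solve~\eqref{eq:film} for a short time. Without gas inertia, the Nash--Moser method and the pairing of normal and tangential variations used below go back to~\cite{Not13}.

\begin{theorem}\label{thm:film}
Let $X^0\colon M\to\R^3$ be a smooth embedding, and let $X^1\colon M\to\R^3$ be smooth with $\int_MX^1\cdot\nu[X^0]\dd\mu=0$. Then, for some $T>0$, equation~\eqref{eq:film} has a smooth embedded solution on $[0,T]$ with $X(0)=X^0$ and $\partial_tX(0)=X^1$.
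\end{theorem}

We start with the linearized equation, which also determines the correctors in Section~\ref{sec:proof}.

\begin{lemma}\label{lem:filmlinear}
Let $X$ be a smooth family of embeddings with constant enclosed volume, and let $P$ be smooth. For variations $w$ with $\int_Mw\cdot\nu\dd\mu=0$, the equation
\begin{equation}\label{eq:filmlinear}
 \EE'(X,P)(w,Q)=f
\end{equation}
is equivalent to a problem~\eqref{eq:linear} of type {\rm(I)} which satisfies~\eqref{eq:hyp}. Consequently,~\eqref{eq:filmlinear} has a smooth solution for every smooth $f$, every prescribed smooth flux $t\mapsto\int_Mw\cdot\nu\dd\mu$, and all smooth Cauchy data for $w$ which are compatible with this flux.
\end{lemma}

\begin{proof}
Write $w=R(\xi,\tau):=J^{-1}\xi N+\mathrm{d}X(\tau)$, so that $\xi=w\cdot\nu$ has zero mean. We test~\eqref{eq:filmlinear} with $R(\chi,\sigma)$, where $(\chi,\sigma)\in\VV$ does not depend on time. This removes the term $-Q\nu$. Conversely, the tested equation implies~\eqref{eq:filmlinear} for exactly one function $Q(t)$.

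Let $\nabla$, $\Div$, and $\Delta$ refer to the metric induced by $X$. Up to terms without derivatives of $w$, the standard variation formulas read
\[
 \delta H=-\Delta(\xi/J),\qquad\delta\nu=J\big((\Div\tau)N-\mathrm{d}X(\nabla(\xi/J))\big).
\]
We apply Lemma~\ref{lem:bernoulli} to $b_-$ with $(\xi,\chi)$ and to $b_+$ with $(-\xi,-\chi)$. After an integration by parts, we arrive at~\eqref{eq:linear} with
\begin{align*}
 m&=\int_MR(\xi,\tau)\cdot R(\chi,\sigma)\dd\mu+\sum_\pm\varrho_\pm\NN_\pm(\xi,\chi),\qquad\quad c=\sum_\pm\varrho_\pm\NN_\pm(K_\pm\xi,\chi),\\
 a&=\int_M\Big(2\nabla\frac\xi J\cdot\nabla\frac\chi J+\lambda\,\tau\cdot\nabla\frac\chi J+\lambda\,\sigma\cdot\nabla\frac\xi J\Big)J\dd\mu-\sum_\pm\varrho_\pm\NN_\pm(K_\pm\xi,K_\pm\chi).
\end{align*}
The remaining terms contain $\xi,\tau,\dot\xi,\dot\tau,\chi,\sigma$ without spatial derivatives, and they make up $\ell$. The form $m$ is coercive on $\HH$. The lower bound for $a$ follows from Young's inequality and
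\[
 \NN_\pm(K_\pm\xi,K_\pm\xi)\le C|\xi|_{1/2}^2\le C|\xi|_0|\xi|_1 .
\]
Thus,~\eqref{eq:hyp} holds. For the last claim, subtract a multiple of $N$ which has the prescribed flux, and apply Lemma~\ref{lem:linear}(iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:film}]
Every family of embeddings $Y$ can be written uniquely as $Y=e^PX$, with $P=P(t)$ and $\Vol[X]=\Vol[X^0]$. We call $X$ the normalization of $Y$ and set $F(Y):=\EE(X,P)$. The relation $\delta Y=e^P(w+QX)$ identifies arbitrary variations of $Y$ with pairs $(w,Q)$ in which $w$ has zero flux.

We first solve the equation to infinite order at $t=0$. The normalization of $X^0+tX^1$ has the required Cauchy data. Suppose that $\EE(X,P)=O(t^j)$. Replace $X$ by the normalization of $X+t^{j+2}w$, where $\int w\cdot\nu[X^0]\dd\mu=0$, and replace $P$ by $P+t^jQ$. By Lemma~\ref{lem:filmlinear}, the tested coefficient of $t^j$ changes by $(j+2)(j+1)\,m|_{t=0}(R^{-1}w,\cdot)$, while $Q$ contributes $-Q\nu$. By Lemma~\ref{lem:linear}(i), we can thus achieve $\EE(X,P)=O(t^{j+1})$. Borel's lemma gives a family $\bar Y$ on some interval $[-T_0,T_0]$ for which $F(\bar Y)$ is flat.

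By Section~\ref{subsec:potential}, the map $u\mapsto F(\bar Y+u)$ on $\CC$ is tame. The coefficients in Lemma~\ref{lem:filmlinear} are tame functions of $u$ as well. Together with~\eqref{eq:ZN}, this gives~\eqref{eq:hyp} and~\eqref{eq:kappa} for small $\|u\|_d$. Recovering $w$, $Q$, and $\delta Y$ from $(\xi,\tau)$ is a tame operation, so that~\eqref{eq:inverse} holds. All constants are uniform for $T\le T_0$, because $\bar Y+u$ is defined on $[-T_0,T]$. Since $\|F(\bar Y)\|_{k_*}\to0$ as $T\to0$, Lemma~\ref{lem:NM} provides a solution.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We follow the proof of Theorem~\ref{thm:film}, but the residual is now made small by an expansion in $\eps$, on the fixed interval $[0,T]$. We construct this expansion in Lagrangian variables. It then also provides coordinates in which the slip of the liquid is negligible, and the uniform linear estimate relies on this fact.

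Throughout, we assume the hypotheses of Theorem~\ref{thm:main}. We write $\equiv$ for equality of Taylor series at $\zeta=\eps=0$. If $f\equiv0$, then $f=O(\eps^\infty)$ on the set $|\zeta|\le2\eps$.

\begin{lemma}\label{lem:expansion}
There are $\delta>0$ and smooth functions $\eta,\psi,q$ of $(t,y,\zeta,\eps)\in[0,T]\times M\times[-\delta,\delta]\times[0,\delta]$ with the following properties {\rm(i)--(iv)}, where $\eta^-:=\eta|_{\zeta=0}$ and $\eta^+:=\eta|_{\zeta=\eps}$.
\begin{enumerate}[label={\rm(\roman*)}]
\item The map $\eta(t,\cdot,\cdot,\eps)$ is an embedding which pulls the volume form back to $\dd\mu\dd\zeta$. Moreover, $\eta|_{\zeta=\eps=0}=X$, $\eta|_{t=0}=\Theta$, and $\Vol[\eta^-]=\Vol[X]$.
\item $\partial_t\eta\cdot\mathrm{d}_{y,\zeta}\eta\equiv\mathrm{d}_{y,\zeta}\psi$ and $\partial_t\psi-\frac12|\partial_t\eta|^2+g\,e_3\cdot\eta\equiv-q$.
\item Up to functions of $(t,\eps)$, it holds that
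\[
 q|_{\zeta=0}\equiv-\eps(H+\varrho_-b_-)[\eta^-],\qquad q|_{\zeta=\eps}\equiv\eps(H-\varrho_+b_+)[\eta^+].
\]
\item At $t=0$, it holds that $(\partial_t\eta^\pm-u_0\circ\eta^\pm)\cdot\nu[\eta^\pm]\equiv0$.
\end{enumerate}
\end{lemma}

\begin{proof}
In Steps 1--3, all objects are formal power series with smooth coefficients. Smooth maps such as $H$ and $b_\pm$ act on them through their Taylor expansions at $X$. We call a map of series \emph{triangular} if, for every $j$, its value modulo $\eps^{j+1}$ depends only on its argument modulo $\eps^{j+1}$. The letter $\mathcal G$ denotes various triangular maps.

\emph{Step 1 (initial velocity).}
In the coordinates $\Theta$, we seek $\psi^{\rm in}$ such that $W:=\nabla\psi^{\rm in}-u_0=(W^y,W^\zeta)$ satisfies
\[
 \partial_\zeta W^\zeta+\Div_\mu W^y=0,\qquad W^\zeta|_{\zeta=0}=0,\qquad W^\zeta|_{\zeta=\eps}=0 .
\]
Given the trace $\varphi:=\psi^{\rm in}|_{\zeta=0}$, the first two conditions determine the coefficients of all powers of $\zeta$, one after the other. At $\zeta=0$, the coordinates are orthogonal and $W^y=\nabla(\varphi-\psi_0)$, with the gradient of the initial surface. The third condition says that $\Div_\mu\int_0^\eps W^y\dd\zeta=0$. After division by $\eps$, it takes the form
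\[
 \Div_\mu\nabla(\varphi-\psi_0)=\eps\Div_\mu\mathcal G[\varphi].
\]
The right-hand side has zero mean. Hence, this equation can be solved order by order, starting from $\psi_0$. We put $\eta^{\rm in}:=\Theta+t\nabla\psi^{\rm in}$. At $\zeta=\eps=0$, its velocity is $\partial_tX(0)$.

\emph{Step 2 (interior of the film).}
Let $Y=X+\sum_{j\ge1}\eps^jY_j$ have the same Cauchy data as $\eta^{\rm in}|_{\zeta=0}$. We determine $\eta=Y+\sum_{k\ge1}\zeta^k\eta_k$, where each $\eta_k$ is a series in $\eps$, from
\begin{equation}\label{eq:interior}
 \nu[\eta]\cdot\partial_\zeta\eta=1,\qquad\partial_\zeta\partial_t^2\eta\cdot\mathrm{d}_y\eta=\partial_\zeta\eta\cdot\mathrm{d}_y\partial_t^2\eta .
\end{equation}
These equations say that $\eta$ preserves volume and that its acceleration is curl-free. Their coefficients of $\zeta^{k-1}$ prescribe
\[
 \nu[Y]\cdot\eta_k\qquad\text{and}\qquad\partial_t^2\eta_k\cdot\mathrm{d}Y-\eta_k\cdot\mathrm{d}\partial_t^2Y
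\]
in terms of $Y,\eta_1,\dots,\eta_{k-1}$. Write $\eta_k=\beta\,\nu[Y]+\mathrm{d}Y(\tau)$. The first condition gives $\beta$. The second one is a linear ordinary differential equation of second order in $t$ for $\tau$, whose leading coefficient is the induced metric. We solve it on $[0,T]$, order by order in $\eps$, with the Cauchy data supplied by $\eta^{\rm in}$. Since $\nabla\psi^{\rm in}$ is divergence-free, $\eta^{\rm in}$ satisfies the first equation in~\eqref{eq:interior} modulo $t^2$. By induction on $k$, the normal parts match as well, so that $\eta=\eta^{\rm in}$ modulo $t^2$. Each map $Y\mapsto\eta_k$ is triangular.

\emph{Step 3 (motion of the inner face).}
For $P^\eps=P+\sum_{j\ge1}\eps^jP_j(t)$, define
\[
 q:=\eps\big(P^\eps-H[Y]-\varrho_-b_-[Y]\big)-\int_0^\zeta(\partial_t^2\eta+ge_3)\cdot\partial_\zeta\eta\dd\zeta' .
\]
This gives the first part of (iii) and the $\zeta$-component of the momentum equation
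\begin{equation}\label{eq:momentum}
 (\partial_t^2\eta+ge_3)\cdot\mathrm{d}_{y,\zeta}\eta+\mathrm{d}_{y,\zeta}q=0 .
\end{equation}
By~\eqref{eq:interior}, the $y$-component of the left-hand side does not depend on $\zeta$. Thus,~\eqref{eq:momentum} and the second part of (iii) follow from
\begin{align*}
 (\partial_t^2Y+ge_3)\cdot\mathrm{d}Y&=\eps\,\mathrm{d}(H+\varrho_-b_-)[Y],\\
 \frac1\eps\int_0^\eps(\partial_t^2\eta+ge_3)\cdot\partial_\zeta\eta\dd\zeta&=P^\eps-(H+\varrho_-b_-)[Y]-(H-\varrho_+b_+)[\eta^+].
\end{align*}
We have $\nu[Y]\cdot\eta_1=1$ and $\eta^+=Y+\eps\mathcal G[Y]$. Therefore, the two conditions have the form $\EE(Y,P^\eps)\cdot\mathrm{d}Y=\eps\mathcal G[Y]$ and $\EE(Y,P^\eps)\cdot\eta_1=\eps\mathcal G[Y]$. As $\eta_1$ is transversal to the surface, they combine to
\[
 \EE(Y,P^\eps)=\eps\,\mathcal G[Y].
\]
At order zero, this is~\eqref{eq:film}. At order $j\ge1$, it is equation~\eqref{eq:filmlinear} for $(Y_j,P_j)$, with a right-hand side known from lower orders. The condition $\Vol[Y]=\Vol[X]$ prescribes the flux of $Y_j$. This flux is compatible with the Cauchy data, since $Y(0)=X(0)$ and since $\partial_tY(0)\cdot\nu=\partial_tX(0)\cdot\nu$ has zero mean. Lemma~\ref{lem:filmlinear} hence determines all $(Y_j,P_j)$ on $[0,T]$.

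Define $\psi$ by the second equation in (ii), with initial value $\psi^{\rm in}$. By~\eqref{eq:momentum}, the form $\partial_t\eta\cdot\mathrm{d}_{y,\zeta}\eta-\mathrm{d}_{y,\zeta}\psi$ is constant in time, and it vanishes initially. This proves (ii), while (iv) follows from Step 1.

\emph{Step 4 (summation).}
By Borel's lemma, there are smooth functions with these Taylor series. Adding $\Theta-\eta|_{t=0}\equiv0$, we arrange that $\eta|_{t=0}=\Theta$. Finally, we replace $\zeta$ by the new variable
\[
 \hat\zeta:=\frac{\Vol[\eta^-]-\Vol[X]}{\mu(M)}+\int_0^\zeta\nu[\eta]\cdot\partial_\zeta\eta\dd\zeta' .
\]
Then, $\hat\zeta\equiv\zeta$, with exact equality at $t=0$. The volume form becomes $\dd\mu\dd\hat\zeta$, and the surface $\hat\zeta=0$ encloses the volume $\Vol[X]$. For small $\delta$, the map $\eta$ is an embedding because $X$ is one.
\end{proof}

We look for the exact faces as graphs in these coordinates. For $r=(r_-,r_+)$ with zero means, let
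\[
 \Sigma_r(t,y,z):=\eta\big(t,y,\eps z+(1-z)r_-+zr_+,\eps\big),\qquad z\in[0,1].
\]
This map parametrizes $D_0$, and $Y_-:=\Sigma_r|_{z=0}$ and $Y_+:=\Sigma_r|_{z=1}$ parametrize $S_\pm$. By Lemma~\ref{lem:expansion}(i), the enclosed volumes are constant, so that all three potentials are defined. Let $F_\eps(r)$ be the pair $(F_-\circ Y_-,F_+\circ Y_+)$ from~\eqref{eq:jump} with the means removed. Then,~\eqref{eq:euler} is equivalent to $F_\eps(r)=0$.

\begin{lemma}\label{lem:consistency}
The map $F_\eps$ is tame at $0$ with moderate constants. The same holds for $\nabla\phi_0\circ\Sigma_r$, for $\nabla B(\phi_0)\circ\Sigma_r$, and for the slip $U_0$ of the liquid, as functions of $r$. With $\bar u:=\partial_t\eta\circ\eta^{-1}$, it holds at $r=0$ that
\begin{equation}\label{eq:consistency}
 \nabla\phi_0-\bar u=O(\eps^\infty),\qquad\nabla\big(B(\phi_0)+q\circ\eta^{-1}\big)=O(\eps^\infty),\qquad U_0=O(\eps^\infty),
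\end{equation}
and $F_\eps(0)=O(\eps^\infty)$.
\end{lemma}

\begin{proof}
The Jacobian of $\Sigma_r$ is $\eps+r_+-r_-$. For $\|r\|_d\le\eps^2$, the inverse of $D\Sigma_r$ and the data of the pulled-back Neumann problem are thus tame functions of $r$ with moderate constants. The first two claims follow from Section~\ref{subsec:potential}.

Let $r=0$. The field $\bar u$ is divergence-free and transports both faces. Hence, $\int_{D_0}\nabla\phi_0\cdot\nabla\chi=\int_{D_0}\bar u\cdot\nabla\chi$ for all $\chi$. By Lemma~\ref{lem:expansion}(ii), the difference $\phi_0-\psi\circ\eta^{-1}$ solves~\eqref{eq:neumann} with $f=0$ and $G=O(\eps^\infty)$. By Lemma~\ref{lem:elliptic}, it is $O(\eps^\infty)$ up to a function of time. Using (ii) once more, we get~\eqref{eq:consistency}. Inserting this into~\eqref{eq:jump} and using (iii), we obtain $F_\eps(0)=O(\eps^\infty)$.
\end{proof}

It remains to verify~\eqref{eq:hyp} with a constant which does not depend on $\eps$. We equip the spaces (II) with the norms
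\begin{equation}\label{eq:norm}
 |\xi|_\HH^2:=\frac1\eps\sup_\varphi\frac{\big(\int_M\xi_+\varphi(\cdot,\eps)-\xi_-\varphi(\cdot,0)\dd\mu\big)^2}{\int_0^\eps\int_M|\nabla_y\varphi|^2+|\partial_\zeta\varphi|^2\dd\mu\dd\zeta},\qquad|\xi|_\VV^2:=|\xi|_1^2+|\xi|_\HH^2 .
\end{equation}
Let $\omega_k^2>0$ be the nonzero eigenvalues of $-\Delta$ on $M$, and let $\xi_{\pm,k}$ be the coefficients of $\xi_\pm$ in an orthonormal eigenbasis. Separation of variables gives
\[
 |\xi|_\HH^2=\sum_k\frac{\tanh(\eps\omega_k/2)\,(\xi_{+,k}+\xi_{-,k})^2+\coth(\eps\omega_k/2)\,(\xi_{+,k}-\xi_{-,k})^2}{2\eps\omega_k}.
\]
We have $\coth x\ge\tanh x\ge x/(1+x)$ and $1/x\le\coth x\le1+1/x$. Consequently,
\begin{equation}\label{eq:key}
 |\xi|_{-1/2}+\eps^{-1}|\xi_+-\xi_-|_{-1}\le C|\xi|_\HH\qquad\text{and}\qquad|\xi|_\HH\le C\eps^{-1}|\xi|_0 .
\end{equation}
Here and below, $C$ is independent of $\eps$.

\begin{lemma}\label{lem:stability}
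There are $d$, $n_0$, and $C_0$ such that the following holds for small $\eps$ and $\|r\|_d\le\eps^{n_0}$. The equation $F_\eps'(r)\xi=f$ has the form~\eqref{eq:linear} and satisfies~\eqref{eq:hyp} with the norms~\eqref{eq:norm}. Moreover,~\eqref{eq:kappa} holds with $u=r$ and moderate constants.
\end{lemma}

\begin{proof}
\emph{Step 1 (the forms).}
The variation of $Y_\pm$ is $\xi_\pm\partial_\zeta\eta$. By Lemma~\ref{lem:expansion}(i), its scalar product with $\nu[Y_\pm]$ is $\xi_\pm$. Let $\mathcal A_\pm(r_\pm)$ be the area of $S_\pm$. Its first variation is $\int H\chi_\pm\dd\mu$, so that the variation of $H$ contributes the Hessian $\mathcal A_\pm''$. Put
\[
 m_0(\xi,\chi):=\eps^{-1}\NN_0\big((-\xi_-,\xi_+),(-\chi_-,\chi_+)\big),\qquad m_\pm(\xi,\chi):=\varrho_\pm\NN_\pm(\xi_\pm,\chi_\pm).
\]
Let $\gamma_\pm$ and $\beta_\pm$ be the values on $S_\pm$ of $\partial_\zeta\eta\cdot\nabla B(\phi_0)$ and $\partial_\zeta\eta\cdot\nabla B(\phi_\pm)$, respectively. We apply Lemma~\ref{lem:bernoulli} in the three regions. This gives~\eqref{eq:linear} with $\ell=0$ and, summing over $j\in\{-,0,+\}$,
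\begin{align*}
 m&=\sum_jm_j(\xi,\chi),\qquad\qquad c=\sum_jm_j(K_j\xi,\chi),\\
 a&=\sum_\pm\Big(\mathcal A_\pm''(\xi_\pm,\chi_\pm)\mp\varrho_\pm\int_M\beta_\pm\xi_\pm\chi_\pm\dd\mu\Big)-\sum_jm_j(K_j\xi,K_j\chi)+a_{\rm RT},\\
 a_{\rm RT}&=\frac1\eps\int_M(\gamma_+\xi_+\chi_+-\gamma_-\xi_-\chi_-)\dd\mu .
\end{align*}
Since the flows of $Z_1,Z_2,Z_3$ preserve $\mu$, differentiating $K_j$ along $Z_i$ amounts to replacing $U_j$ by $Z_iU_j$.

\emph{Step 2 (the liquid).}
In the variables $(y,\eps z)\in M\times[0,\eps]$, the differential of $\Sigma_r$, its inverse, and their derivatives along $Z_0,\dots,Z_3$ are bounded uniformly in $\eps$. Hence, the Dirichlet form $\dir$ of $D_0$ is uniformly equivalent to the denominator in~\eqref{eq:norm}, and $|Z_i\dir|\le C\dir$. By duality and~\eqref{eq:ZN},
\[
 C^{-1}|\xi|_\HH^2\le m_0(\xi,\xi)\le C|\xi|_\HH^2,\qquad|(Z_im_0)(\xi,\xi)|\le C|\xi|_\HH^2 .
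\]
Let $\gamma:=-\partial_\zeta q|_{\zeta=\eps=0}$. By Lemma~\ref{lem:consistency}, we can choose $d$ and $n_0$ so large that
\begin{equation}\label{eq:coefficients}
 \|U_0\|_2\le\eps^2,\qquad\|\gamma_\pm-\gamma\|_2\le C\eps .
\end{equation}
With~\eqref{eq:key}, this gives $|K_0\xi|_\HH\le C\eps|\xi|_1$. The same bound holds with $Z_iU_0$ in place of $U_0$.

\emph{Step 3 (the gas).}
We have $\|Y_\pm-X\|_d\le C\eps$. By Section~\ref{subsec:potential} and~\eqref{eq:ZN}, the functions $U_\pm$ and $\beta_\pm$ are uniformly bounded in $C^2$, and the forms $\NN_\pm$ and $Z_i\NN_\pm$ are uniformly bounded on $H^{-1/2}_*$. By~\eqref{eq:key}, the contributions of the gas to $m$, $c$, $a$ and their first derivatives are uniformly bounded on the required spaces. Moreover, $m_\pm\ge0$ and $m_\pm(K_\pm\xi,K_\pm\xi)\le C|\xi|_{1/2}^2$.

\emph{Step 4 (the Rayleigh--Taylor term).}
By~\eqref{eq:coefficients}, the form $a_{\rm RT}$ equals
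\[
 \int_M\gamma\,\Big(\frac{\xi_+-\xi_-}{\eps}\,\chi_++\xi_-\,\frac{\chi_+-\chi_-}{\eps}\Big)\dd\mu
\]
plus multiplication forms whose coefficients are uniformly bounded in $C^2$. We estimate the difference quotients in $H^{-1}$ by~\eqref{eq:key} and obtain
\[
 |a_{\rm RT}(\xi,\chi)|\le C\big(|\xi|_\HH|\chi|_1+|\xi|_1|\chi|_\HH+|\xi|_0|\chi|_0\big).
\]
The same estimate holds for $Z_ia_{\rm RT}$, where $Z_i\gamma$ takes the place of $\gamma$.

\emph{Step 5 (surface tension).}
In local coordinates for which $\mu=\mathrm{d}y^1\wedge\mathrm{d}y^2$, the integrand of $\mathcal A_\pm$ is the length of the vector $(\operatorname{cof}D_{y,\zeta}\eta)(-\partial_1r_\pm,-\partial_2r_\pm,1)$. It is smooth, uniformly in $\eps$. Its Hessian with respect to $\nabla r_\pm$ is uniformly positive definite for $|\nabla r_\pm|\le1$. Hence, $\mathcal A_\pm''$ and $Z_i\mathcal A_\pm''$ are uniformly bounded on $H^1$, and $\mathcal A_\pm''(\xi_\pm,\xi_\pm)\ge C^{-1}|\xi_\pm|_1^2-C|\xi_\pm|_0^2$.

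Altogether, $m$ is uniformly coercive, $\kappa_1\le C$, and
\[
 a(\xi,\xi)\ge(C^{-1}-C\eps^2)|\xi|_1^2-C|\xi|_{1/2}^2-C|\xi|_\HH|\xi|_1 .
\]
Since $|\xi|_{1/2}\le C|\xi|_1^{2/3}|\xi|_{-1/2}^{1/3}$, Young's inequality and~\eqref{eq:key} yield~\eqref{eq:hyp}. Finally, all coefficients are tame functions of $r$ with moderate constants, and the norms~\eqref{eq:norm} are equivalent to the usual ones with moderate constants. Together with~\eqref{eq:ZN} and interpolation, this proves~\eqref{eq:kappa}.
\end{proof}

We can now solve the exact problem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1 (initial data).}
Condition~\eqref{eq:data} means that $r(0)=0$ and
\[
 \dot r_\pm(0)=(u_0\circ\eta^\pm-\partial_t\eta^\pm)\cdot\nu[\eta^\pm]\big|_{t=0}.
\]
These functions have zero mean, since both fields have zero flux through both faces. They are $O(\eps^\infty)$ by Lemma~\ref{lem:expansion}(iv).

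Start from $p_0:=t\dot r(0)$. If $F_\eps(p_j)=t^jf_j+O(t^{j+1})$, set $p_{j+1}:=p_j+t^{j+2}\xi_j$, where $(j+2)(j+1)\,m|_{t=0}(\xi_j,\cdot)=-f_j$. Then, $F_\eps(p_{j+1})=O(t^{j+1})$. By Lemmas~\ref{lem:linear}(i) and~\ref{lem:consistency}, induction shows that $f_j$ and $\xi_j$ are $O(\eps^\infty)$. We sum the series as in Borel's lemma. To this end, we multiply $t^{j+2}\xi_j$ by a cutoff in $t$ which makes its $C^j$ norm at most $2^{-j}\eps^j$, and we omit the cutoff whenever this bound already holds. For fixed $j$, the latter is the case for all small $\eps$. The sum $r^\flat$ therefore has the required Cauchy data, $F_\eps(r^\flat)$ is flat, and
\[
 r^\flat=O(\eps^\infty),\qquad F_\eps(r^\flat)=O(\eps^\infty).
\]

\emph{Step 2 (existence).}
By Lemmas~\ref{lem:consistency},~\ref{lem:stability}, and~\ref{lem:linear}(ii), the map $u\mapsto F_\eps(r^\flat+u)$ on $\CC$ is tame and satisfies~\eqref{eq:inverse}, with moderate constants. This remains true for every larger loss $d$. Given $d$, let $n$ be so large that $L:=\eps^{-n}$ exceeds $L_0,\dots,L_{k_*}$. For small $\eps$, Lemma~\ref{lem:NM} yields a smooth solution $r=r^\flat+u$ on $[0,T]$ with
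\begin{equation}\label{eq:small}
 \|u\|_d\le\eps^n .
\end{equation}

\emph{Step 3 (uniqueness).}
Fix $\eps$, and suppose that a second smooth solution has the same faces and normal velocities at some time $t_0$. For a short time after $t_0$, it is given by graphs $\tilde r$. They have zero means because the enclosed volumes are conserved. The difference $\xi=\tilde r-r$ has zero Cauchy data at $t_0$ and solves $\int_0^1F_\eps'(r+s\xi)\,\xi\dd s=0$. This is a problem~\eqref{eq:linear}, whose forms are averages of those in the proof of Lemma~\ref{lem:stability}. They satisfy~\eqref{eq:hyp} with a constant that may depend on $\eps$ and $\tilde r$, since all terms of $a$ except $\mathcal A_\pm''$ are bounded on $H^{1/2}$. Estimate~\eqref{eq:energy} gives $\xi=0$. By continuation, the two solutions agree on their common interval.

\emph{Step 4 (convergence).}
By uniqueness, the solution from Step 2 does not depend on $d$ and $n$. Thus,~\eqref{eq:small} shows that $r=O(\eps^\infty)$. For small $\zeta$ and $\eps$, the surface $\eta(t,M,\zeta,\eps)$ is the normal graph over $X(t)$ of a smooth function $h(t,y,\zeta,\eps)$. At $\zeta=\eps=0$, we have $h=0$ and $\partial_\zeta h=N\cdot\partial_\zeta\eta=1/J$. Hence, the faces are normal graphs with
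\[
 \eps h_-^\eps=h|_{\zeta=0}+O(\eps^\infty),\qquad\eps h_+^\eps=h|_{\zeta=\eps}+O(\eps^\infty),
\]
and Taylor's formula proves the claims on $h_\pm^\eps$. By Lemma~\ref{lem:consistency}, we have $\nabla\phi_0=\bar u+O(\eps^\infty)$ in $D_0$. The field $\bar u$ is smooth in $(t,x,\eps)$ and satisfies $\bar u\circ X=\partial_tX$ at $\eps=0$. This gives~\eqref{eq:rate1}. Finally, $\nabla\phi_-=\nabla\phi_-[X_0]$ and $\nabla\phi_+=\nabla\phi_+[X_1]$, while $\|X_z-X\|_k\le C_k\eps$ for all $k$. The tame dependence from Section~\ref{subsec:potential} gives~\eqref{eq:rate2}.
\end{proof}

\end{document}
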